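\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{fullpage,amssymb,mathtools,bm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{def*}{Definition}
\newtheorem*{ex*}{Example}
\newtheorem*{rmk*}{Remark}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\Dt}{\widetilde{D}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Elliptic long-range spin chains \\ from freezing at leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klabbers and Lamers showed that commuting elliptic spin-Ruijsenaars operators
freeze to commuting spin-chain hamiltonians at every member of a modular family
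of classical equilibria. We give a short, self-contained proof. We place the
particles on a finite subgroup of the elliptic curve and measure their
displacements in units of $\sqrt{\hbar}$. By symmetry the operators have no term
of order $\sqrt{\hbar}$. The spin-chain hamiltonians then appear in the leading
nonconstant terms, and these terms commute automatically. The only elliptic
identity used is the quasiperiodicity of the theta function. The proof also
covers noncyclic subgroups, which lie outside the modular family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mathematical version}

The elliptic Ruijsenaars operators \cite{Rui} are commuting difference operators
in $N$ variables. They have two matrix-valued generalisations built from
$R$-matrices:
\begin{itemize}
\item \textbf{Vertex-type:} the operators of \cite{MZa}, which use the
Baxter--Belavin $R$-matrix;
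\item \textbf{Face-type:} the operators of \cite{KLa}, which use Felder's
dynamical $R$-matrix.
\end{itemize}
Freezing turns such an operator into a matrix: one takes the coefficient of
$\hbar$ and evaluates it at an equilibrium of the classical spinless system. The
main theorem of Klabbers and Lamers \cite[Theorem~4.1]{KL} says that commuting
operators give commuting matrices, at each equilibrium in a family indexed by
$\mathrm{PSL}(2,\Z)$. Our purpose is to simplify its proof.

The shortest proof that we know of is Chalykh's \cite[\S5]{Cha}, as adapted in
\cite[\S5.2]{KL}; see also \cite{LRS} and \cite[\S7]{CM}. It expands the
commutator of two operators to order $\hbar^2$, removes a scalar term by
Ruijsenaars's theorem, and identifies the remaining unwanted terms as Poisson
brackets. These vanish at a joint equilibrium of all classical flows, so one
must also prove that the chosen points are such equilibria. For equally spaced
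real positions this is a set of elliptic identities of Matushko and Zotov
\cite[\S4]{MZb}. The other points are reached in \cite[\S2]{KL} by proving that
the classical system is modular covariant and then that the modular action
preserves equilibria, subject to a condition on their velocities. We replace
this chain by one substitution and one symmetry argument.

\subsection{Theoretical-physical version}

At strong coupling, particles with spin form a crystal. Its low-energy
excitations are lattice vibrations and spin waves, and to leading order the two
do not interact. This picture of freezing is due to Polychronakos \cite{Pol};
see also Sutherland and Shastry \cite{SS}. The vibrations have amplitude
$\sqrt{\hbar}$, the usual scale of the harmonic approximation, cf.~\cite{Sim}.

The algebraic treatments just cited, like their trigonometric predecessors
\cite{Ugl,LPS}, compute a commutator at arbitrary positions and specialise
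afterwards. We return to the original picture and expand each conserved charge
around the crystal first. With formal power series this needs no estimates,
and no stability or reality conditions.

\subsection{Overview of the results}

Write $\Dt_n$, $-N\leqslant n\leqslant N$, for the spin-Ruijsenaars operators
and $H_n$ for their frozen versions.

\begin{thm*}[Theorem~\ref{thm:main}]
Freeze the particles on any subgroup of order $N$ of the elliptic curve, with
the momenta \eqref{eq:momenta}. If the $\Dt_n$ commute, then so do the $H_n$.
This includes the equilibrium of \cite{KL} labelled by any
$B\in\mathrm{PSL}(2,\Z)$.
\end{thm*}

The reason is that the substitution $\bm{x}=\bm{x}^\star+\sqrt{\hbar}\,\bm{y}$
gives
\[
\Dt_n=\text{constant}+\hbar\,(Q_n\otimes 1+1\otimes H_n)+O(\hbar^{3/2})\,,
\]
where $Q_n$ acts only on the displacements $\bm{y}$ and $H_n$ only on the spins.
We never need to compute $Q_n$. The commutativity of the $\Dt_n$ is a hypothesis,
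exactly as in \cite{KL}. From that paper we take definitions but no results.

\subsection{Outline}

In \S\ref{sec:scalar} we describe the configurations and expand the scalar
operators around them. Spins are added in \S\ref{sec:spin}, and the theorem is
proved in \S\ref{sec:freezing}. Some comments follow in \S\ref{sec:discussion}.

\section{Scalar case}\label{sec:scalar}

\subsection{Elliptic Ruijsenaars system}

Fix $\eta\in\C$, $\epsilon\in\C^\times$ and $\tau$ with $\mathrm{Im}\,\tau>0$.
The odd Jacobi theta function $\theta$ is entire, has zero set
$\Lambda_\tau=\Z+\tau\Z$, and satisfies
\begin{equation}\label{eq:theta}
\theta(u+1)=-\theta(u)\,,\qquad
\theta(u+\tau)=-\E^{-\pi\I\tau-2\pi\I u}\,\theta(u)\,.
\end{equation}

Let $\alg$ consist of the formal power series in $\hbar$ whose terms are Laurent
polynomials in commuting symbols $\Gamma_1,\dots,\Gamma_N$. The coefficients,
written on the left, are meromorphic functions of the differences $x_i-x_j$. The
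product is determined by
\begin{equation}\label{eq:shift}
\Gamma_i\,F(\bm{x})=F(\bm{x}-\I\epsilon\hbar\,\bm{e}_i)\,\Gamma_i\,,
\end{equation}
with the right-hand side Taylor expanded in $\hbar$.

\begin{def*}
For $0\leqslant n\leqslant N$ the \emph{Ruijsenaars operators} are
\[
D_{\pm n}=\sum_{|I|=n}A_I(\pm\bm{x})\,\Gamma_I^{\pm1}\,,\qquad
A_I(\bm{x})=\prod_{i\in I,\ j\notin I}
\frac{\theta(x_i-x_j+\eta)}{\theta(x_i-x_j)}\,,\qquad
\Gamma_I=\prod_{i\in I}\Gamma_i\,,
\]
where $I$ runs over subsets of $\{1,\dots,N\}$.
\end{def*}

Note that $D_N=\Gamma_1\cdots\Gamma_N$. Since $A_I(-\bm{x})=A_{I^c}(\bm{x})$, we
have $D_{-n}=D_{N-n}\,D_N^{-1}$.

\subsection{Subgroup configurations}

Define a character of the additive group $\C$ by
\[
\chi(\alpha+\beta\tau)=\E^{2\pi\I\eta\beta}\,,\qquad \alpha,\beta\in\mathbb{R}\,.
\]

\begin{def*}
A \emph{subgroup configuration} consists of positions
$x_1^\star,\dots,x_N^\star\in\C$ representing the $N$ distinct elements of a
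subgroup $G\subset\C/\Lambda_\tau$ of order $N$, together with the
multiplicative momenta
\begin{equation}\label{eq:momenta}
\gamma_i^\star=\prod_{j=1}^N\chi(x_i^\star-x_j^\star)\,.
\end{equation}
\end{def*}

The modular family of \cite{KL} is defined as follows, with
$\gamma_i=\E^{\epsilon p_i}$. Start from $x_i=i/N$, $p_i=0$, and apply a word in
$S$ and $T^{\pm1}$ representing $B\in\mathrm{PSL}(2,\Z)$. Here $T$ only replaces
$\tau$ by $\tau+1$, while $S$ replaces the data by
\[
\tau'=-\frac1\tau\,,\qquad
(\bm{x}',\eta',\epsilon')=-\frac1\tau\,(\bm{x},\eta,\epsilon)\,,\qquad
p_i'=-\tau p_i+\frac{2\pi\I\eta}{\epsilon}\sum_{j=1}^N(x_i-x_j)\,.
\]
The next lemma serves only to match this definition with ours.

\begin{lem}\label{lem:modular}
Every member of the modular family is a subgroup configuration for its own
values of $\eta$ and $\tau$.
\end{lem}

\begin{proof}
The starting point is one, since $\chi=1$ on $\mathbb{R}$. The maps $T^{\pm1}$
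change neither $\Lambda_\tau$ nor $\chi$. Under $S$, the point
$u=\alpha+\beta\tau$ goes to $u'=-u/\tau=-\beta+\alpha\tau'$. This gives a group
isomorphism $\C/\Lambda_\tau\to\C/\Lambda_{\tau'}$, and the new character obeys
$\chi'(u')=\E^{2\pi\I\eta'\alpha}=\chi(u)\,\E^{-2\pi\I\eta u/\tau}$. Thus $S$
multiplies the right-hand side of \eqref{eq:momenta} by
$\exp\bigl(-\frac{2\pi\I\eta}{\tau}\sum_j(x_i-x_j)\bigr)$. This equals
$\E^{\epsilon'p_i'-\epsilon p_i}$, the factor acquired by the left-hand side.
\end{proof}

\subsection{Harmonic limit}\label{sec:harmonic}

Fix a subgroup configuration. Let $\alg^\star\subset\alg$ be the subalgebra of
operators whose coefficients are holomorphic at $\bm{x}^\star$. It contains all
$D_n$, because the $x_i^\star$ are distinct modulo $\Lambda_\tau$. Let
$\mathcal{P}\subset\C[y_1,\dots,y_N]$ be the space of polynomials in the
differences $y_i-y_j$, and put $\partial_i=\partial/\partial y_i$. The
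substitution
\begin{equation}\label{eq:rho}
\rho\colon\qquad \hbar\longmapsto s^2\,,\qquad
F(\bm{x})\longmapsto F(\bm{x}^\star+s\,\bm{y})\,,\qquad
\Gamma_i\longmapsto\gamma_i^\star\,\E^{-\I\epsilon s\,\partial_i}\,,
\end{equation}
expanded in $s$, is an algebra homomorphism
$\alg^\star\to\End(\mathcal{P})[[s]]$. Indeed, shifting $y_i$ by $-\I\epsilon s$
shifts $x_i^\star+s\,y_i$ by $-\I\epsilon s^2$, so \eqref{eq:shift} is respected.

\begin{prp}\label{prp:harmonic}
For $-N\leqslant n\leqslant N$ there are $c_n\in\C$ and
$Q_n\in\End(\mathcal{P})$ such that
\[
\rho(D_n)=c_n+s^2\,Q_n+O(s^3)\,.
\]
\end{prp}

\begin{proof}
We have $\prod_i\gamma_i^\star=1$, and $\sum_i\partial_i=0$ on $\mathcal{P}$.
Hence $\rho(D_N)=1$ and $\rho(D_{-n})=\rho(D_{N-n})$, so we may take
$n\geqslant0$.

In $\prod_{i\in I}\gamma_i^\star$ the factors $\chi(x_i^\star-x_j^\star)$ with
$i,j\in I$ cancel. Therefore
\[
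w_I(\bm{y})\coloneqq A_I(\bm{x}^\star+\bm{y})\prod_{i\in I}\gamma_i^\star
=\prod_{i\in I,\ j\notin I}f_{x_i^\star-x_j^\star}(y_i-y_j)\,,\qquad
f_\xi(u)\coloneqq\chi(\xi)\,\frac{\theta(\xi+u+\eta)}{\theta(\xi+u)}\,.
\]
By \eqref{eq:theta}, $f_\xi$ depends only on $\xi$ modulo $\Lambda_\tau$. Now
$\rho(D_n)$ is the restriction to $\mathcal{P}$ of the series of differential
operators
\begin{equation}\label{eq:linear}
\sum_{|I|=n}w_I(s\,\bm{y})\prod_{i\in I}\E^{-\I\epsilon s\,\partial_i}
=c_n+s\sum_{i=1}^N(a_i\,y_i+b_i\,\partial_i)+O(s^2)\,,
\end{equation}
where $c_n,a_i,b_i$ are numbers.

Translation by an element of $G$ permutes the points $x_i^\star$ modulo
$\Lambda_\tau$ and preserves their differences. If $\sigma$ is the resulting
permutation of the labels, then $y_i\mapsto y_{\sigma(i)}$,
$\partial_i\mapsto\partial_{\sigma(i)}$ sends the summand $I$ of
\eqref{eq:linear} to the summand $\sigma(I)$, so it fixes the sum. As $G$ acts
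transitively on itself, $a_i=a$ and $b_i=b$ do not depend on $i$.

Finally, $a\sum_i y_i$ is the linear part of $\sum_I w_I(\bm{y})$, which depends
only on differences, so $a=0$. The remaining term $b\sum_i\partial_i$ vanishes on
$\mathcal{P}$.
\end{proof}

\section{Elliptic spin-Ruijsenaars system}\label{sec:spin}

Let $W\neq0$ be a finite-dimensional complex vector space; for a spin chain,
$W=(\C^r)^{\otimes N}$. We view $\alg$ as the scalar operators in
$\alg\otimes\End(W)$.

\begin{def*}[\cite{KL}]
An operator $\Dt_n\in\alg\otimes\End(W)$ is \emph{semiclassically spin
separated} if it has the form
\begin{equation}\label{eq:separated}
\Dt_n=D_n+\hbar\,\Dt_n^{(1)}+O(\hbar^2)\,.
\end{equation}
\end{def*}

\begin{ex*}
The spin-Ruijsenaars operators of \cite[\S3]{KL} are
\begin{equation}\label{eq:spinRuij}
\Dt_{\pm n}=\sum_{|I|=n}A_I(\pm\bm{x})\,P_{\pm I}(\bm{x})^{-1}\,
\Gamma_I^{\pm1}\,P_{\pm I}(\bm{x})\,.
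\end{equation}
Here $P_{\pm I}(\bm{x})$ is a product of invertible $R$-matrices, each evaluated
at a difference $x_i-x_j$. Dynamical parameters, if present, are constants on
which the $\Gamma_i$ do not act. Moving $\Gamma_I^{\pm1}$ to the right with
\eqref{eq:shift} gives \eqref{eq:separated}, with
\[
\Dt_{\pm n}^{(1)}=\mp\,\I\epsilon\sum_{|I|=n}A_I(\pm\bm{x})\,
P_{\pm I}(\bm{x})^{-1}\sum_{i\in I}
\frac{\partial P_{\pm I}(\bm{x})}{\partial x_i}\;\Gamma_I^{\pm1}\,.
\]
We use nothing else about the $P_{\pm I}$, so the vertex type, the face type and
all other $R$-matrices allowed in \cite{KL} are treated together.
\end{ex*}

\section{Freezing}\label{sec:freezing}

\begin{def*}
The \emph{spin-chain hamiltonian} $H_n\in\End(W)$ is obtained from $\Dt_n^{(1)}$
by setting $\bm{x}=\bm{x}^\star$ and $\Gamma_i=\gamma_i^\star$. It is defined
when the coefficients of $\Dt_n^{(1)}$ are holomorphic at $\bm{x}^\star$. For the
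configuration and parameters labelled by $B\in\mathrm{PSL}(2,\Z)$ it is the
hamiltonian $H_{n,B}$ of \cite{KL}.
\end{def*}

\begin{thm}\label{thm:main}
Let $-N\leqslant n,m\leqslant N$, and let $\Dt_n,\Dt_m$ be commuting,
semiclassically spin-separated operators. Then $[H_n,H_m]=0$ at every subgroup
configuration at which $H_n$ and $H_m$ are defined. In particular, if the
operators \eqref{eq:spinRuij} commute, then $[H_{n,B},H_{m,B}]=0$ for every
$B\in\mathrm{PSL}(2,\Z)$.
\end{thm}

\begin{proof}
Write $\Dt_n=L_n+\hbar^2R_n$ with $L_n=D_n+\hbar\,\Dt_n^{(1)}$, and likewise for
$m$. Modulo $\hbar$ the operators $L_n,L_m$ are scalar, hence central. So
$[\Dt_n,\Dt_m]=0$ gives $[L_n,L_m]=O(\hbar^3)$.\footnote{We pass to $L_n$ only to
allow $R_n$ to have poles at $\bm{x}^\star$. If it has none, one can apply $\rho$
to $\Dt_n$ directly.}

Apply $\rho$ to each matrix entry. By definition
$\rho\bigl(\Dt_n^{(1)}\bigr)=1\otimes H_n+O(s)$, so
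Proposition~\ref{prp:harmonic} gives
\[
\rho(L_n)=c_n+s^2\,(Q_n\otimes1+1\otimes H_n)+O(s^3)
\]
on $\mathcal{P}\otimes W$. Since $[\rho(L_n),\rho(L_m)]=O(s^6)$, its coefficient
of $s^4$ vanishes:
\[
[Q_n,Q_m]\otimes1+1\otimes[H_n,H_m]=0\,.
\]
The partial trace over $W$ kills the second term and shows that $[Q_n,Q_m]=0$.
Hence $[H_n,H_m]=0$. The last assertion follows from Lemma~\ref{lem:modular}.
\end{proof}

A trace is used for the same purpose, to discard a scalar commutator, in
\cite[\S5.2]{KL}.

\begin{rmk*}
The theorem includes the extension to general spin-separated families in
\cite[\S4.2]{KL}. There the coefficients are not required to depend only on
differences, but the proof uses $\Dt_N=D_N$, which forces them to. Indeed, put
$\delta=\sum_i\partial/\partial x_i$, and let $F(\bm{x},\hbar)$ be the
coefficient of a monomial in the $\Gamma_i$ in an operator commuting with $D_N$.
Then $(\E^{-\I\epsilon\hbar\delta}-1)F=0$. The left-hand side is
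$-\I\epsilon\hbar\,(1+O(\hbar))\,\delta F$, so $\delta F=0$.

Some condition of this kind is necessary. For $N=2$ take constant matrices $X,Y$
and set $U=\E^{(x_1+x_2)X}$. The operators $U^{-1}(1+\hbar\,Y)D_1U$ and
$U^{-1}D_2\,U$ commute and reduce to $D_1,D_2$ modulo $\hbar$. Yet their frozen
versions have commutator
$2\I\epsilon\,c_1\,U^{-1}[X,Y]\,U|_{\bm{x}=\bm{x}^\star}$, which is nonzero in
general.
\end{rmk*}

\section{Discussion}\label{sec:discussion}

The momenta \eqref{eq:momenta} make the pair factors in the Ruijsenaars operators
periodic, so that $G$ acts as a symmetry of the expansion \eqref{eq:linear}. This
removes the linear term, and the theorem follows by comparing leading terms. We
did not use Ruijsenaars's commutativity theorem, Poisson brackets, elliptic
summation identities or the modular transformation of $\theta$.

Nor did we assume that the configurations are equilibria; this comes out of the
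proof. In \eqref{eq:linear}, $-a_i$ is the force on the $i$th particle in the
$n$th classical flow and $\I\,b_i$ is its velocity. Thus, at every subgroup
configuration, all forces vanish and the velocities in each flow agree.

The subgroups in the modular family are all cyclic, by the proof of
Lemma~\ref{lem:modular}. When $N$ is not squarefree there are also noncyclic
subgroups of order $N$, so Theorem~\ref{thm:main} applies at equilibria outside
that family. The first example has $N=4$:
\[
\bm{x}^\star=\Bigl(0,\frac12,\frac\tau2,\frac{1+\tau}2\Bigr)\,,\qquad
\bm{\gamma}^\star=\bigl(\E^{-2\pi\I\eta},\E^{-2\pi\I\eta},
\E^{2\pi\I\eta},\E^{2\pi\I\eta}\bigr)\,.
\]
Such positions are known from gauge theory. Dorey \cite{Dor} found them as
equilibria of the elliptic Calogero--Moser system, and they appear in
\cite{DHK,Hol} as critical points of a superpotential that Hollowood identified
with a Ruijsenaars--Schneider hamiltonian. For noncyclic $G$ the spins occupy a
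two-dimensional grid on the torus. We leave open whether the resulting models
have interesting short-range limits.

\end{document}
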